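# Explosions and arbitrage in diverse markets with splits and mergers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karatzas and Sarantsev [*Ann. Appl. Probab.* **26** (2016) 1329–1361] introduced a rank-based market model in which a company is broken up when its market weight reaches a threshold, and companies merge at random times. They proved that the model is nonexplosive and free of arbitrage under five assumptions. We show that bounded coefficients and uniformly chosen mergers are enough: the threshold, the law of the splits and the merger rates are arbitrary, and the arbitrageur's portfolio may be unbounded. For growing coefficients we find a sharp integral test against explosion. When the volatilities are comparable across ranks, we determine exactly which nonexplosive models admit arbitrage relative to the market. We also characterize the splitting laws for which no merger rule can cause an explosion, and find the exact order of the large deviations of the number of companies.

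## 1. Introduction

In Stochastic Portfolio Theory [7], an equity market is called *diverse* if every company's share of the total capitalization stays below a fixed level smaller than one. With a fixed number of companies and a bounded, strongly nondegenerate covariance structure, diversity makes it possible to outperform the market with certainty [7, 8]. The rank-based models of *Competing Brownian Particles* (CBPs) of [2] with a fixed number of companies admit no such arbitrage, but they are not diverse.

Regulation can reconcile the two properties. Strong and Fouque [14] break up the largest company at a threshold, and merge the two smallest at the same instant. Karatzas and Sarantsev [11] let splits and mergers occur separately in a CBP-based model. The number of companies then fluctuates, and might become infinite in finite time. Theorems 2.1 and 2.2 of [11] exclude this, and exclude arbitrage among bounded portfolios, under the following assumptions:

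1. The largest company has the smallest growth rate.
2. The threshold exceeds $5/6$, the coefficients are bounded, and the volatilities are bounded away from zero.
3. The pieces of a split company have comparable sizes.
4. Merging pairs are chosen uniformly among all companies except the largest.
5. The merger rate grows like a positive power of the number of companies.

Arbitrage theory for markets of varying dimension is developed in [13, 4], functionally generated portfolios for such markets in [5], and rank-based entry and exit in [1]. To our knowledge, these five assumptions have not been relaxed since.

We show that mergers are not needed to prevent explosions. Each split uses up a definite amount of concentration of capital, and the diffusion can rebuild concentration only at a limited speed. A Lyapunov function makes this precise. The method is classical [12], and test functions of the market weights were used in [14, Section 3.4] to keep breakups from accumulating. We also use the known link between the martingale property of a density and nonexplosion under the changed measure (see [6]), and the additive generation of trading strategies of Karatzas and Ruf [10].

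### 1.1. Preview

We remove assumptions 1 and 5 and the restriction on the threshold, and replace boundedness by a sharp growth condition. Either one of assumptions 3 and 4 can be dropped, but not both. If uniform mergers remain possible for arbitrarily large numbers of companies, then *every* nonexplosive model is free of arbitrage. Otherwise, arbitrage can occur.

Section 2 describes the model and states the results. Section 3 places it in a larger class that is stable under changes of drift. Section 4 contains the proofs, and ends with answers to the four open questions of [11]. The Appendix treats ties at the threshold.

## 2. Informal construction and main results

### 2.1. Description of the model

At time $t$ there are $\mathcal N(t)\ge2$ companies, with capitalizations $X_i(t)>0$ and market weights $\mu_i=X_i/\sum_jX_j$. The market is *on level* $N$ when $\mathcal N(t)=N$. Fix $\delta\in(0,1)$ and put $\theta=1-\delta$. The initial state is deterministic, has $N_0$ companies, and all its weights are below $\theta$.

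- **Diffusion.** On level $N$, the log-capitalization of the company of rank $k$ has drift $g_{Nk}\in\mathbb R$ and variance $\sigma_{Nk}^2>0$. The companies are driven by independent Brownian motions. Rank 1 is the largest, and ties are resolved by index.
- **Splits.** A company whose weight reaches $\theta$ is divided in the proportions $\xi$ and $1-\xi$. Here $\xi$ is independent of the past, with a given law $F$ on $[1/2,1)$. The pieces receive the last two indices, with the smaller piece last.
- **Mergers.** On level $N$, a clock rings at rate $\lambda_N\ge0$. A *merger rule* then selects a pair of companies, with a distribution depending on the current state. If their total weight is below $\theta$, they merge into a company that receives the last index. Otherwise the merger is suppressed.

The model *explodes* if infinitely many splits and mergers occur in finite time. We shall use one or the other of the following assumptions, which are Assumptions 4 and 3 of [11].

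**Assumption U.** The pair is selected uniformly among those that do not contain the top-ranked company.

**Assumption B.** There is $\varepsilon_0\in(0,1/2]$ such that $\xi\le1-\varepsilon_0$ a.s.

### 2.2. Portfolios and wealth processes

In a model free of explosions, a *portfolio* is a progressively measurable process $\pi(t)\in\mathbb R^{\mathcal N(t)}$ with $\int_0^T|\pi(t)|^2dt<\infty$ a.s. for every $T$. It is *bounded* if $|\pi_i(t)|\le K$ for some constant $K$; only such portfolios are considered in [11]. The wealth $V^\pi$ starts at 1, is unchanged by splits and mergers, and otherwise satisfies
$$\frac{dV^\pi}{V^\pi}=\sum_i\pi_i\,\frac{dX_i}{X_i}.$$
The cash portfolio is $\pi=0$, and the market portfolio is $\pi=\mu$. We call $\pi$ an *arbitrage relative to* $\rho$ on $[0,T]$ if $V^\pi(T)\ge V^\rho(T)$ a.s., with strict inequality with positive probability.

### 2.3. Main results

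Define the nondecreasing sequences
$$v_N=\max_{k\le M\le N}\sigma_{Mk}^2,\qquad \kappa_N=v_N\vee\max_{k<l\le M\le N}(g_{Mk}-g_{Ml}).\tag{2.1}$$
Thus the drifts count only to the extent that they favor larger companies over smaller ones.

**Theorem 2.1.** *Suppose that Assumption U or Assumption B holds, and that $\sum_N1/\kappa_N=\infty$. Then the model is free of explosions. Under Assumption U, the same conclusion holds if instead $\kappa_N=o(\lambda_N)$.*

**Theorem 2.2.** *Suppose that the model is free of explosions, and that one of the following holds:*

*(i) Assumption U holds, and $\lambda_N>0$ for infinitely many $N$;*

*(ii) Assumption U or Assumption B holds, and $\sum_N1/v_N=\infty$.*

*Then for each $T>0$ there is a probability measure $\mathbf Q_T\sim\mathbf P$ on $\mathcal F(T)$ under which $V^\pi$ is a local martingale on $[0,T]$ for every portfolio, and a martingale for every bounded portfolio. No portfolio, bounded or not, is an arbitrage relative to a bounded portfolio.*

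Case (i) places no further condition on the coefficients. Since $v_N\le\kappa_N$, we obtain the following.

**Corollary 2.3.** *Let the $g_{Nk}$ and $\sigma_{Nk}$ be bounded or, more generally, let $\sum_N1/\kappa_N=\infty$. Under either Assumption U or Assumption B, the conclusions of Theorems 2.1 and 2.2 hold for every $\delta\in(0,1)$ and all rates $\lambda_N\ge0$.*

This covers models without mergers. It also covers the Atlas coefficients of [2], whose bottom drift grows linearly in $N$. The next theorem shows that the remaining hypotheses cannot be dropped.

**Theorem 2.4.**

*(a) Let $g_{Nk}=0$ and $\sigma_{Nk}^2=v_N$ for all $k$. If $\sum_N1/v_N<\infty$ and $\lambda_N=o(v_{N-1})$, then the model explodes with positive probability.*

*(b) Let $\delta<1/2$, $g_{Nk}=0$ and $\sigma_{Nk}=1$. For every $F$ that violates Assumption B, there are rates $\lambda_N$ and a merger rule for which the model explodes with positive probability.*

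*(c) Suppose that the model is free of explosions, and that $\lambda_N=0$ for all large $N$. Suppose also that $\min_k\sigma_{Nk}^2\ge\underline v_N>0$, where $\underline v_N$ is nondecreasing and $\sum_N1/\underline v_N<\infty$. Then on every horizon $[0,T]$, some long-only, fully invested portfolio is an arbitrage relative to the market.*

For instance, take Assumption U, $g_{Nk}=0$, $\sigma_{Nk}^2=N^\beta$ and $\lambda_N=N^\alpha$, with $\alpha,\beta\ge0$. There is no explosion if $\beta\le1$ or $\beta<\alpha$, and explosion has positive probability if $\beta>\max(1,\alpha)$.

Theorems 2.2 and 2.4(c) together give an exact criterion for arbitrage.

**Corollary 2.5.** *Let Assumption U hold, let the model be free of explosions, and let $\min_k\sigma_{Nk}^2\ge c\,v_N$ for some $c>0$. For any $T>0$, an arbitrage relative to the market exists on $[0,T]$ if and only if*
$$\lambda_N=0\ \text{ for all large }N\qquad\text{and}\qquad\sum_N1/v_N<\infty.$$

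**Example 2.6.** Take Assumption U, $\delta<1/2$, $\sigma_{Nk}=N$, $g_{N1}=-N^4$, and $g_{Nk}=0$ for $k\ge2$. We show in Section 4.2 that this model is free of explosions for all merger rates. Without mergers, it admits arbitrage on every horizon. With positive merger rates, however small, it admits none.

Proposition 4.1 of [11] shows that the maximal number of companies has a tail lighter than any exponential. We find its order.

**Theorem 2.7.** *Let Assumptions U and B hold, and let $|g_{Nk}|$, $\sigma_{Nk}$ and $1/\sigma_{Nk}$ be bounded. For each $T>0$ there are $c,C>0$ such that, for all large $n$,*
$$c\Big(n^2+n\min_{n/2\le N<n}\sqrt{\lambda_N}\Big)\le-\log\mathbf P\Big(\max_{t\le T}\mathcal N(t)\ge n\Big)\le C\Big(n^2+n\max_{N<n}\sqrt{\lambda_N}\Big).$$
*In particular, under the assumptions of [11], where $\lambda_N\asymp N^\alpha$, the middle term has order $n^{\max(2,\,1+\alpha/2)}$.*

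## 3. Formal construction

### 3.1. Regulated markets

We work on a filtered probability space that satisfies the usual conditions and carries independent Brownian motions $W_1,W_2,\dots$. Let $0=T_0<T_1<\cdots$ be stopping times, strictly increasing as long as they are finite, and put $T_\star=\lim T_m$. Let $X$ be an adapted process on $[0,T_\star)$, right-continuous with left limits. It has a deterministic initial value, and takes values in $(0,\infty)^{N_m}$ on $[T_m,T_{m+1})$.

**Definition 3.1.** We call $X$ a *regulated market* if the following hold.

**(R1)** Between the times $T_m$, we have $d\log X=\gamma\,dt+s\,dW$, with a progressively measurable vector $\gamma$ and square matrix $s$. On each level, $\gamma$, $a:=ss'$ and $a^{-1}$ are bounded by a constant depending on the level.

**(R2)** Each finite $T_m$, $m\ge1$, is a split or a merger. A split divides one company of weight at least $\theta$ in the proportions $\xi_m$ and $1-\xi_m$. Given $\mathcal F(T_m-)$, the type of the event and the identity of the company, $\xi_m$ has law $F$.

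**(R3)** Mergers of the pair $\{i,j\}$ have a predictable intensity $q_{ij}$, which vanishes unless $\mu_i+\mu_j<\theta$. On level $N$, we have $\sum_{i<j}q_{ij}\le\lambda_N$.

In this setting, Assumption U says that $q_{ij}=\lambda_N/\binom{N-1}2$ for pairs that exclude the top company and satisfy $\mu_i+\mu_j<\theta$, and that $q_{ij}=0$ otherwise. We let $v_N$ and $\kappa_N$ be any positive nondecreasing sequences such that, on level $N$,
$$\sum_j|a_{ij}|\le v_N,\qquad a_{ii}\le\kappa_N,\qquad\gamma_i-\gamma_j\le\kappa_N\ \text{ whenever }\mu_i>\mu_j.\tag{3.1}$$

The model of Section 2 is a regulated market, and (2.1) satisfies (3.1). It is constructed as in [11, Section 3.3], by concatenating weak solutions of the CBP equations; these exist and are unique in law by [3]. Suppressed mergers are not counted as events. By Lemma A.1, only one company is at the threshold when a split occurs. Hence all weights are strictly below $\theta$ just after each event, for every $\delta\in(0,1)$.

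**We prove Theorem 2.1 and Theorem 2.2(ii) for all regulated markets.** The other results concern the model of Section 2.

### 3.2. Dynamics of the market weights

Put
$$\bar\gamma=\mu'\gamma,\qquad\gamma^*=\tfrac12\Big(\sum_j\mu_ja_{jj}-\mu'a\mu\Big)\ge0,\qquad r_i=(e_i-\mu)'a(e_i-\mu)\le4\max_ja_{jj}.$$
Between events, Itô's formula gives
$$d\log\mu_i=(\gamma_i-\bar\gamma-\gamma^*)\,dt+(e_i-\mu)'s\,dW,\tag{3.2}$$
and $r_i$ is the variance rate of $\log\mu_i$.

For a function $H$ of the weight vector, let $\Delta_{ij}H$ be its jump at a merger of $\{i,j\}$. Let $\bar\Delta H$ be its jump at a split, averaged over $\xi\sim F$. Define
$$\mathcal AH=\big(\text{drift of }H(\mu)\text{ between events}\big)+\sum_{i<j}q_{ij}\Delta_{ij}H.$$
For a stopping time $\tau\le T\wedge T_m$, we have Dynkin's formula
$$\mathbf EH(\mu(\tau))=H(\mu(0))+\mathbf E\int_0^\tau\mathcal AH\,dt+\mathbf E\sum_{\text{splits at }T_j\le\tau}\bar\Delta H.\tag{3.3}$$
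This follows from Itô's formula, (R2) and (R3), since $\{T_j\le\tau\}\in\mathcal F(T_j-)$. There is no integrability issue. Only finitely many levels are accessible by time $T_m$, and on each of them the functions used below have bounded values, drifts and variance rates. The conditional and exponentially discounted versions of (3.3) hold for the same reason.

Finally, let $\Theta_n=\inf\{t:\mathcal N(t)=n\}$ for $n>N_0$.

## 4. Proofs

### 4.1. A Lyapunov function

Fix $\theta'\in[\theta/2,\theta)$. Unless stated otherwise, we take $\theta'=(1-\varepsilon_0)\theta$ under Assumption B, and $\theta'=\theta/2$ in its absence. Let
$$\varphi(x)=c_\varphi\big((x-\theta')^+\big)^3,\qquad\text{with $c_\varphi>0$ chosen so that}\quad\varphi(\theta)-\mathbf E\varphi(\xi\theta)=1.$$
On level $N$, define
$$\Phi(\mu)=\sum_i\varphi(\mu_i),\qquad U(\mu)=N+\Phi(\mu).$$
Since $\varphi$ is convex and $\varphi(0)=0$, we have $0\le\Phi\le\varphi(1)$.

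**Lemma 4.1.** *There are constants $C$ and $N_*$, depending only on $\theta$ and $\varphi$, with the following properties.*

*(a) Between events, the drift and the variance rate of $\Phi$ are at most $C\kappa_N$.*

*(b) At a split, $\bar\Delta\Phi\le-1$, and hence $\bar\Delta U\le0$.*

*(c) A merger increases $\Phi$ by at most $\varphi(\theta)$. It leaves $\Phi$ unchanged if the new company has weight at most $\theta/2$.*

*(d) Under Assumption B, $U$ never jumps upward.*

*(e) Under Assumption U, on levels $N\ge N_*$, the mergers with $\Delta_{ij}U=-1$ have total intensity at least $\lambda_N/2$, and $\sum q_{ij}\Delta_{ij}U\le-\lambda_N/2$.*

**Proof.** (a) By (3.2), the drift of $\Phi$ is
$$\sum_i\mu_i\varphi'(\mu_i)(\gamma_i-\bar\gamma-\gamma^*)+\frac12\sum_i\big(\mu_i\varphi'(\mu_i)+\mu_i^2\varphi''(\mu_i)\big)r_i.\tag{4.1}$$
The term containing $\gamma^*$ is nonpositive, and the second sum is at most $C\kappa_N$. Since $\varphi'$ is nondecreasing, (3.1) gives
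$$\sum_i\mu_i\varphi'(\mu_i)(\gamma_i-\bar\gamma)=\sum_{i<j}\mu_i\mu_j\big(\varphi'(\mu_i)-\varphi'(\mu_j)\big)(\gamma_i-\gamma_j)\le\varphi'(1)\kappa_N.$$
The vector $\sum_i\mu_i\varphi'(\mu_i)(e_i-\mu)$ has $\ell^1$-norm at most $2\varphi'(1)$. So the variance rate is at most $4\varphi'(1)^2\kappa_N$.

(b) Splitting a weight $x\ge\theta$ lowers $\Phi$ by $\varphi(x)-\varphi(\xi x)-\varphi((1-\xi)x)$. By convexity, this is nondecreasing in $x$. At $x=\theta$ it equals $\varphi(\theta)-\varphi(\xi\theta)$, which has mean 1.

(c) The new company has weight below $\theta$, and $\varphi$ vanishes on $[0,\theta/2]$.

(d) Here $\varphi(\xi\theta)=0$ and $\varphi(\theta)=1$. Thus every split lowers $\Phi$ by at least 1, and every merger raises it by at most 1.

(e) Fewer than $4/\theta$ companies have weight above $\theta/4$. The selected pair contains one of them with probability at most $b_N=8/(\theta(N-1))$. Every other pair is allowed to merge, and has $\Delta_{ij}U=-1$. Therefore
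$$\sum q_{ij}\Delta_{ij}U\le\lambda_N\big(-1+b_N(1+\varphi(\theta))\big).$$
Choose $N_*$ so that $b_{N_*}(1+\varphi(\theta))\le1/2$. ∎

**Lemma 4.2.** *Suppose that, on levels below $n$, we have $\kappa_N\le K$, and the mergers producing a weight above $\theta/2$ have total intensity at most $K$. Then*
$$\mathbf P(T_m\le T,\ T_m<\Theta_n)\le C/m,$$
*where $C$ depends only on $\theta,F,K,T$ and $N_0$. No bound on the intensity of the other mergers is needed.*

**Proof.** Apply (3.3) to $\Phi$, with $\tau=T\wedge T_m\wedge\Theta_n$. By Lemma 4.1(a)–(c), the expected number of splits up to $\tau$ is at most $\varphi(1)+(C+\varphi(\theta))KT$. The number of mergers exceeds the number of splits by at most $N_0$. Now use Markov's inequality. ∎

In particular, an explosion forces the number of companies to be unbounded.

### 4.2. The proof of Theorem 2.1

**Proposition 4.3.** *Suppose that $\mathcal AU\le k_N$ on level $N$, where $k_N$ is positive and nondecreasing, and $\sum1/k_N=\infty$. Then $\mathbf P(T_m\le T)\to0$ as $m\to\infty$. The rate of convergence depends only on $\theta,F,\varphi,T$, the initial state, and the sequences $k,\kappa,\lambda$.*

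**Proof.** Choose a smooth, concave, increasing function $f$ on $[2,\infty)$ with $f(2)=0$ and $f'(N)=1/k_N$ at the integers. Then $f(n)\to\infty$. Concavity and $U\ge N$ give
$$\mathcal A(f\circ U)\le f'(U)\,\mathcal AU\le1,\qquad\bar\Delta(f\circ U)\le f'(U)\,\bar\Delta U\le0.$$
Formula (3.3) bounds $\mathbf P(\Theta_n\le T\wedge T_m)$ by $(f(U(\mu(0)))+T)/f(n)$. Together with Lemma 4.2, this yields
$$\mathbf P(T_m\le T)\le\frac{f(U(\mu(0)))+T}{f(n)}+\frac{C_n}m.$$
Let $m\to\infty$, and then $n\to\infty$. ∎

Under either assumption, Lemma 4.1 gives
$$\mathcal AU\le C\kappa_N+\varphi(\theta)\max_{M<N_*}\lambda_M.\tag{4.2}$$
Proposition 4.3 then proves the first assertion of Theorem 2.1. Under Assumption U, we also have $\mathcal AU\le C\kappa_N-\lambda_N/2$ for $N\ge N_*$. If $\kappa_N=o(\lambda_N)$, then $\mathcal AU$ is bounded above, and the proposition applies with constant $k_N$. ∎

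**Verification of Example 2.6.** Take $\theta'=1/2$, and put $y=(\max_i\mu_i-1/2)^+$. Only the top company contributes to (4.1), and for it $\gamma_i-\bar\gamma\le-\delta N^4$. So the drift of $\Phi$ is at most $-cN^4y^2+CN^2y\le C^2/(4c)$. By Lemma 4.1(c) and (e), $\mathcal AU$ is bounded above, and Proposition 4.3 applies. ∎

### 4.3. The proof of Theorem 2.2

In case (i), the idea is to change both the drifts and the merger rates, so that the new market still cannot explode.

**Step 1: The density.** In case (ii), put $Z^d\equiv1$.

In case (i), let $\mathcal I=\{N>4/\theta:\lambda_N>0\}$. On a level in $\mathcal I$, the two lowest-ranked companies have total weight below $\theta/2$. They merge with the positive intensity $q=\lambda_N/\binom{N-1}2$. Let $J$ count these mergers on levels in $\mathcal I$.

At time $T_j$, define
$$d_j=\log\frac{\theta}{\max_i\mu_i(T_j)}>0,\qquad c_j=(2j+4)v_{N_j},$$
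and let $h_j>0$ solve
$$N_j\big(c_jh_j+2\sqrt{c_jh_j}\big)=2^{-j}d_j.\tag{4.3}$$
On $(T_j,T_{j+1}]$, put $\Lambda=j/h_j$ if $N_j\in\mathcal I$, and $\Lambda=0$ otherwise. Define
$$Z^d(t)=\exp\Big(-\int_0^t\Lambda\,du\Big)\prod_{u\le t:\,\Delta J(u)=1}\Big(1+\frac{\Lambda(u)}{q(u)}\Big).$$

In both cases, let $\chi=s^{-1}(\gamma+\frac12\operatorname{diag}a)$ and $Z=\mathcal E(-\int\chi'dW)\,Z^d$, where $\mathcal E$ denotes the stochastic exponential. Since the model does not explode, $Z$ is defined and strictly positive at all times. For every portfolio $\pi$, the process
$$ZV^\pi=\mathcal E\Big(\int(s'\pi-\chi)'\,dW\Big)Z^d\tag{4.4}$$
is a local martingale.

**Step 2: Localized measures.** Fix a portfolio $\rho$ with $|\rho_i|\le K$. Given $\mathcal F(T_j)$, the Brownian integrand in (4.4) is bounded on $(T_j,T_{j+1}]$. The factor contributed by $Z^d$ on this interval is at most $1+\Lambda/q$, which is known at time $T_j$. Conditioning successively, we see that $ZV^\rho$ stopped at $T_m$ is a martingale.

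Let $\mathbf Q^m$ have density $(ZV^\rho)(T\wedge T_m)$. By the Girsanov theorem [9, Theorem III.3.24], up to time $T\wedge T_m$ the market under $\mathbf Q^m$ has the same matrix $s$ and the new drift
$$\widetilde\gamma=a\rho-\tfrac12\operatorname{diag}a,\qquad\text{so that}\qquad\widetilde\gamma_i-\widetilde\gamma_j\le(2K+1)v_N.\tag{4.5}$$
The intensity of $J$ is raised by $\Lambda$, and all other merger intensities are unchanged. Property (R2) is preserved, because the density does not jump at splits. We claim that
$$\mathbf Q^m(T_m\le T)\longrightarrow0.\tag{4.6}$$

**Step 3: Proof of (4.6) in case (ii).** By (4.5), the estimate (4.2) holds under $\mathbf Q^m$ with $(2K+1)v_N$ in place of $\kappa_N$. The bound in Proposition 4.3 involves only the dynamics up to $T\wedge T_m$, and its constants are the same for all $m$. This proves (4.6).

**Step 4: Proof of (4.6) in case (i).** Let $K\le j<m$, and condition on $\mathcal F(T_j)$, on the event $\{T_j<T,\ N_j\in\mathcal I\}$. If the next event is a split occurring by time $T$, then one of two things happens:

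- No event occurs for a time $h_j$. This has probability at most $e^{-\Lambda h_j}=e^{-j}$.
- Some $\log\mu_i$ rises by $d_j$ within time $h_j$. Its drift and variance rate are at most $c_j$, by (3.2) and (4.5). By Doob's and Markov's inequalities and (4.3), this has probability at most $2^{-j}$.

So the conditional probability of such a split is at most $2^{1-j}$.

Fix an integer $j_0\ge K$, and choose $n$ with $n-1\in\mathcal I$ and $n-1\ge N_0+j_0$. Reaching level $n$ requires a split from level $n-1$ at some time $T_{j+1}$ with $j\ge j_0$. Hence
$$\mathbf Q^m(\Theta_n\le T\wedge T_m)\le2^{2-j_0}.$$
The additional mergers produce weights below $\theta/2$. Lemma 4.2 therefore applies under $\mathbf Q^m$, with a constant independent of $m$. Thus $\limsup_m\mathbf Q^m(T_m\le T)\le2^{2-j_0}$. Letting $j_0\to\infty$ proves (4.6).

**Step 5: Conclusion.** By (4.6),
$$\mathbf E[Z(T)V^\rho(T)]\ge\mathbf Q^m(T_m>T)\longrightarrow1.$$
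So the positive local martingale $ZV^\rho$ is a martingale on $[0,T]$. Taking $\rho=0$ shows that $d\mathbf Q_T=Z(T)\,d\mathbf P$ defines an equivalent probability measure. Under it, $V^\rho$ is a martingale for every bounded $\rho$.

For any portfolio $\pi$, (4.4) shows that $V^\pi$ is a positive $\mathbf Q_T$-local martingale. Hence
$$\mathbf E^{\mathbf Q_T}V^\pi(T)\le1=\mathbf E^{\mathbf Q_T}V^\rho(T),$$
which excludes arbitrage. ∎

### 4.4. The proof of Theorem 2.7

We begin with a lower bound that holds for every merger rule and every $F$.

**Lemma 4.4.** *Suppose that, on levels below $n$, we have $|g_{Nk}|\le K$, $K^{-1}\le\sigma_{Nk}^2\le K$ and $\lambda_N\le\bar\lambda$. Then*
$$\mathbf P(\Theta_n\le T)\ge\exp\big(-C(n^2+n\sqrt{\bar\lambda})\big),$$
*where $C$ depends only on $K,T,\delta$ and the initial state. In particular, $\mathbf P(\Theta_n\le T)>0$ for all $n>N_0$ and $T>0$.*

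**Proof.** Let $\tau=T\wedge T_{n-N_0}$. We change the measure so that no mergers occur, and so that an extra drift $u\ge6K/\delta$ is given to the company that was largest just after the latest event (initially, at time 0). If $i$ is this company, and $\sigma$ its current volatility, the new measure $\mathbf Q$ has density
$$\mathcal E\Big(\int\frac u\sigma\,dW_i\Big)(\tau)\ \exp\Big(\int_0^\tau\sum_{k<l}q_{kl}\,dt\Big)\ \mathbf 1_{\{\text{no merger by }\tau\}}.$$

Under $\mathbf Q$, the drift of $\log\mu_i$ is at least $\delta u-3K\ge\delta u/2$. The weight $\mu_i$ starts each period at or above $\min(\theta/2,\max_k\mu_k(0))$, and never exceeds $\theta$. So each period has expected length at most $C/u$, and $\mathbf E^{\mathbf Q}\tau\le Cn/u$.

Take $u=C'(n+\sqrt{\bar\lambda})$ with $C'$ large. Then $\mathbf Q(\Theta_n\le T)\ge1/2$, and the relative entropy satisfies
$$H(\mathbf Q\mid\mathbf P)\le(Ku^2/2+\bar\lambda)\,\mathbf E^{\mathbf Q}\tau\le C''nu.$$
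The entropy inequality $\mathbf Q(A)\log(1/\mathbf P(A))\le H(\mathbf Q\mid\mathbf P)+\log2$ completes the proof. ∎

This gives the right-hand inequality of Theorem 2.7. For the other, let $\eta\ge1$. By Lemma 4.1, $e^{\eta U}$ never jumps upward, and
$$\mathcal Ae^{\eta U}\le\Big(C\eta^2-\tfrac14\lambda_N\mathbf 1_{\{N\ge N_*\}}\Big)e^{\eta U}.$$
Put
$$\ell=\min_{n/2\le N<n}\lambda_N,\qquad\varepsilon=\frac1{6CT},\qquad\eta=\max\Big(\varepsilon n,\sqrt{\ell/(4C)}\Big).$$
For large $n$, we have $\mathcal Ae^{\eta U}\le C\varepsilon^2n^2e^{\eta U}$ on the levels in $[n/2,n)$. On lower levels, $\mathcal Ae^{\eta U}\le C\eta^2e^{\eta(n/2+\varphi(1))}$.

Apply Dynkin's formula to $e^{\eta U-C\varepsilon^2n^2t}$ up to $T\wedge\Theta_n\wedge T_m$, and let $m\to\infty$. For large $n$, this gives
$$e^{\eta n-C\varepsilon^2n^2T}\,\mathbf P(\Theta_n\le T)\le e^{\eta U(\mu(0))}+CT\eta^2e^{\eta(n/2+\varphi(1))}\le e^{2\eta n/3}.$$
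Since $C\varepsilon^2n^2T\le\eta n/6$, we conclude that $\mathbf P(\Theta_n\le T)\le e^{-\eta n/6}$. ∎

### 4.5. The proof of Theorem 2.4(a) and (c)

Let $p\in(0,1)$, and let $A_N>0$ be nonincreasing and summable. On level $N$, put
$$G=\sum_i\mu_i^p,\qquad B_N=\sum_{M>N}A_M,\qquad w=A_NG+B_N.$$
We have $1\le G\le N$. A split raises $G$ by at most 1, and a merger lowers it. Consequently:

- $w$ does not increase at a split;
- $w$ increases by at most $A_{N-1}G$ at a merger from level $N$;
- on level $N$, we have $B_N\le w\le\bar w_N:=NA_N+B_N$, and $\bar w_N\to0$.

**Proof of (a).** Take $p=\delta/4$ and $A_N=2/(p^2v_N)$. In this model,
$$\gamma^*=\tfrac12v_N\Big(1-\sum_i\mu_i^2\Big)\ge\tfrac12\delta v_N,\qquad r_i\le2v_N.$$
By (3.2), the drift of $G$ is at most $(-p\delta/2+p^2)v_NG=-p^2v_NG$.

Choose $L\ge N_0$ so that $\lambda_NA_{N-1}\le1$ for $N>L$. Above level $L$, we then have $\mathcal Aw\le-2G+G\le-1$. Choose $n>L$ with $\bar w_n<B_L$. By Lemma 4.4, $\Theta_n$ is finite with positive probability.

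On this event, let $\zeta$ be the first time after $\Theta_n$ at which the market is on level $L$. Dynkin's formula and a passage to the limit give
$$\mathbf E[\zeta\wedge T_\star-\Theta_n\mid\mathcal F(\Theta_n)]\le\bar w_n,\qquad\mathbf P(\zeta<T_\star\mid\mathcal F(\Theta_n))\le\bar w_n/B_L<1.$$
Hence $T_\star<\infty$ with positive probability. ∎

**Proof of (c).** Take $p=1/2$ and $A_N=8/(\delta^2\underline v_N)$. Choose $n>N_0$ such that $\bar w_n<T/2$ and $\lambda_N=0$ for $N\ge n$. The event $E=\{\Theta_n\le T/2\}$ has positive probability by Lemma 4.4.

Hold the market portfolio until time $\Theta_n$ on $E$, and throughout $[0,T]$ on its complement. On $E$, define for $t\ge\Theta_n$
$$R(t)=1+\frac1T\int_{\Theta_n}^t\sum_iD_iw(\mu)\,d\mu_i.$$
Here $D_i$ is the partial derivative, and the integral omits the jumps at events.

Since $r_i\ge\underline v_N(1-\mu_i)^2\ge\delta^2\underline v_N$, the second-order term in Itô's formula for $w$ is
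$$-\frac{A_N}8\sum_i\mu_i^{1/2}r_i\le-1.$$
Only splits occur after $\Theta_n$, and they do not increase $w$. Therefore
$$R(t)\ge1+\frac{w(\mu(t))-\bar w_n+t-\Theta_n}{T}.\tag{4.7}$$

After $\Theta_n$, use the portfolio
$$\pi_i=\mu_i\Big(1+\frac{D_iw-\sum_j\mu_jD_jw}{TR}\Big).$$
Its weights sum to one. They are nonnegative, because $D_iw>0$ and, by (4.7), $\sum_j\mu_jD_jw\le w<TR$.

For a fully invested portfolio, the relative wealth satisfies
$$\frac{d(V^\pi/V^\mu)}{V^\pi/V^\mu}=\sum_i\pi_i\frac{d\mu_i}{\mu_i}$$
between events. For our $\pi$, the right-hand side is $dR/R$, so $V^\pi/V^\mu=R$. By (4.7), $R(T)>1$ on $E$. Off $E$, we have $V^\pi(T)=V^\mu(T)$. ∎

### 4.6. The proof of Theorem 2.4(b)

The rule will undo each split almost at once, unless the piece split off is tiny. On level $N$, it selects the pair $\{N-1,N\}$ if $c_N<\mu_N<\theta-c_N$, and the two largest companies otherwise. The constants will satisfy
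$$0<c_N\le\frac{\delta}{2N+2},\qquad c_N<\theta-\delta.\tag{4.8}$$

For $N\le N_0$, put $\lambda_N=0$ and choose any such $c_N$. For $N>N_0$, we choose $c_N$ and $\lambda_N$ inductively so that
$$\mathbf P\big(\Theta_{N+1}-\Theta_N>2^{-N}\ \big|\ \Theta_N<\infty\big)\le2^{-N}.\tag{4.9}$$
Since $\mathbf P(\Theta_{N_0+1}<\infty)>0$ and $\sum_{N\ge3}2^{-N}<1$, this implies explosion with positive probability.

Count time from $\Theta_N$. By the *family* we mean the company split at that time, whether it is currently whole or in two pieces. Let $S$ be its total weight. An *episode* is a period during which it is in two pieces. Each episode begins with $S=\theta$, and with the smaller piece having weight $D=\theta(1-\xi)$, which we call the *draw*. Let $\zeta$ be the first event that is neither a reunion of the two pieces nor a split of the reunited family.

Before $\zeta$, the process $\log(S/(1-S))$ is continuous, with drift in $[-1/2,1/2]$ and variance rate in $[1/2,2]$. Continue it after $\zeta$ as a Brownian motion. By a time change, its increment after any stopping time lies between $\widetilde W(r)-r$ and $\widetilde W(r)+r$. Here $\widetilde W$ is a Brownian motion, and $r$ is the elapsed quadratic variation.

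Let $Y$ accumulate the continuous increments of $\log\mu_N$ during the episodes. Its drift and variance rate are bounded by absolute constants.

We can therefore make the following choices, in order and uniformly in the state, so that each statement fails with probability at most $2^{-N}/4$.

1. Choose $t\le2^{-N}$ so that, on $[0,t]$, we have $|S-\theta|<c_{N-1}$ and the oscillation of $Y$ is below $\log(4/3)$.
2. Choose $h>0$ so that $S$ reaches $\theta+h$ before time $t$. Then fix $c_N\le h/2$ satisfying (4.8).
3. Choose $M$ so that, if there are at least $M$ draws, one of the first $M$ is at most $c_N/2$. This is possible because Assumption B fails.
4. Choose $\lambda_N$ so that in none of the first $M$ episodes does $S$ reach $\theta+h$ with $\mu_N$ having stayed in $(c_N,\theta-c_N)$ since the episode began.

To justify the last choice, observe that in such an episode the reunion has intensity $\lambda_N$ whenever $S<\theta$. By the time-change bound, for small $\ell>0$ the process $S$ spends at least time $\ell$ below $\theta$ before reaching $\theta+h$, with probability as close to one as we wish. The probability of accumulating this much time without a reunion is at most $e^{-\lambda_N\ell}$.

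Suppose that all four statements hold. In an episode with draw $D$, up to time $t$, we have
$$\tfrac34D<\mu_N<\tfrac43D\le\tfrac23\theta<\theta-c_N.$$

Consider a time in $[0,t\wedge\zeta]$ at which the family is whole, or at which $\mu_N\le c_N$. The rule then selects the two largest companies. The largest has weight above $\theta-c_{N-1}-c_N\ge\theta-\delta/N$, and the second has weight above $\delta/N$. So the merger is suppressed. At all other times, the rule selects the two pieces.

Companies outside the family have weight below $\delta+c_{N-1}<\theta$, so they are not split. Thus, if $\zeta\le t$, the event at $\zeta$ is a split of one of the pieces, and it takes the market to level $N+1$.

It remains to exclude $\zeta>t$. In that case, $S$ reaches $\theta+h$ during some episode. This is one of the first $M$ episodes, since a draw of at most $c_N/2$ prevents any reunion before time $t$.

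- If its draw is at least $3c_N/2$, then $\mu_N$ stays in $(c_N,\theta-c_N)$. This contradicts statement 4.
- If its draw is smaller, then $\mu_N<2c_N\le h$. The other piece then has weight above $\theta$, which is impossible.

This proves (4.9). ∎

### 4.7. Some open questions

We first return to the four questions in [11, Section 4.6].

**(I) Unbounded portfolios.** By Theorem 2.2, they give no arbitrage relative to cash, the market, or any other bounded portfolio. Some restriction on the benchmark is unavoidable. Invest the proportion $(T-t)^{-1/2}$ in company 1 until the wealth falls to $1/2$. This happens a.s. before $T$, so cash outperforms the resulting portfolio.

**(II) A uniform bound on $\mathbf E[\max_{t\le u\le T}\mathcal N(u)\mid\mathcal F(t)]$.** There is none. This process dominates $\mathcal N(t)$, which is unbounded by Lemma 4.4. The proof of Theorem 2.2 needs neither this bound nor a tail estimate.

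**(III) Quotas and waiting periods.** It was anticipated in [11] that these would restore arbitrage. Suppose they are enforced by postponing or canceling splits and mergers. The result is still a regulated market, because Definition 3.1 does not require a split when the threshold is reached. Under Assumption B and $\sum1/\kappa_N=\infty$, it is free of explosions and of arbitrage. The cost of postponing a split is that weights may exceed the threshold.

**(IV) Idiosyncratic coefficients and strategic mergers.** Definition 3.1 allows name-dependent and path-dependent coefficients, correlated noise, and history-dependent merger decisions. Under Assumption B, Theorems 2.1 and 2.2(ii) apply. They cover, in particular, all bounded drifts and bounded covariance entries, since one can then take $v_N=O(N)$.

Two cases are not settled here. One is the location of the transition to explosion when $\lambda_N$ and $v_N$ have the same order and $\sum1/v_N<\infty$. The other is an exact criterion for arbitrage when mergers eventually stop and the volatilities violate the comparability hypothesis of Corollary 2.5.

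## Appendix: Ties at the threshold

**Lemma A.1.** *Consider the CBP diffusion on a fixed level, started with all weights below $\theta$. Let $\tau$ be the first time a weight equals $\theta$. Almost surely on $\{\tau<\infty\}$, only one weight equals $\theta$ at time $\tau$.*

**Proof.** For $\theta\ge1/2$ this is immediate; when $\theta=1/2$, the initial condition forces $N\ge3$. Let $\theta<1/2$, and fix $i\ne j$. Before $\tau$, put
$$y=2\theta-\mu_i-\mu_j\in(0,1),\qquad z=\frac{\mu_i-\mu_j}{y}\in[-1,1].$$
We must show that $y$ does not reach zero.

The drift of $z$ is $O(y^{-2})$. Its martingale part is that of $y^{-1}(b_i\,d\mu_i+b_j\,d\mu_j)$, where $b_i=1+z$ and $b_j=z-1$. Put $\bar b=b_i\mu_i+b_j\mu_j$. The variance rate of $z$ is then at least
$$y^{-2}\min_k\sigma_{Nk}^2\,\big[\mu_i^2(b_i-\bar b)^2+\mu_j^2(b_j-\bar b)^2\big].$$
We have $\max(|b_i|,|b_j|)=1+|z|$ and $|\bar b|\le2\theta(1+|z|)$. When $y\le\theta/2$, we also have $\mu_i,\mu_j\ge\theta/2$. On this set, the variance rate of $z$ is therefore at least $cy^{-2}$ for some $c>0$.

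Consider $H=-\log y-e^{L(z+1)}$. For large $L$, its drift on $\{y\le\theta/2\}$ is at most
$$y^{-2}\big(C-cL^2/2+CL\big)\le0.$$
Elsewhere its drift is bounded, say by $C'$. Since $H\ge-e^{2L}$, optional stopping gives, for small $\varepsilon$,
$$\mathbf P(y\text{ reaches }\varepsilon\text{ by time }\tau\wedge t)\,\log(1/\varepsilon)\le H(0)+e^{2L}+C't.$$
Let $\varepsilon\downarrow0$. ∎
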